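\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\bG}{\mathbb{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\bigtriangleup}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The critical group of a map through its darts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05C10, 05C25; Secondary 05C50, 20K01}
\keywords{critical group, sandpile group, map, Laplacian, medial graph, quasi-tree}

\begin{document}

\begin{abstract}
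Merino, Moffatt and Noble associated a critical group with every graph embedded in an orientable surface. They defined it by a matrix built from a spanning quasi-tree. They then proved that the group does not depend on the choices made, that it is also presented by the Laplacian of the directed medial graph, and that its order is the number of spanning quasi-trees.

We give a short, self-contained proof of all three statements. It consists of writing down one homomorphism on the integer combinations of darts and passing to two quotients. No pivoting, delta-matroid theory or enumeration of Euler tours is needed, and principal unimodularity is a consequence rather than an ingredient.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Every connected graph has a \emph{critical group}, also called its \emph{sandpile group} or \emph{Jacobian}: a finite Abelian group with as many elements as the graph has spanning trees. It can be presented on the vertices, by the Laplacian, or on the edges, by the cycles and cocycles~\cite{BHN,Biggs}. An account of both presentations, and of their relation to chip-firing, is given in~\cite[Chapter~14]{GR}.

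Merino, Moffatt and Noble~\cite{MMN} carried this picture over to maps, that is, to graphs cellularly embedded in oriented surfaces. From a spanning quasi-tree $T$ of a map and a direction on each edge they build a skew-symmetric matrix $A$, and they take the critical group to be the cokernel of $A+I$. Their central results are that this cokernel is independent of $T$ and of the directions, that it is isomorphic to the group presented by the Laplacian of the directed medial graph, and that its order counts the spanning quasi-trees. We state these together as Theorem~\ref{thm:main}.

The proofs in~\cite{MMN} come in three stages. Independence is shown by moving between quasi-trees two edges at a time, which requires a case analysis of pivots and Bouchet's unimodularity theorem~\cite{Bou87}. The order is computed from the same theorem. Finally, a surjection onto the Laplacian group is shown to be injective by comparing orders, using Bouchet's correspondence between quasi-trees and Euler tours~\cite{Bou89}, the BEST Theorem and the directed Matrix--Tree Theorem. Later authors have returned to each stage. Baker, Ding and Kim~\cite{BDK} define the group without choosing $T$, using regular orthogonal matroids. T\'othm\'er\'esz~\cite[Theorem~5.9]{Tot} identifies their group canonically with the Laplacian group, in a proof that also begins by comparing orders. Whistler~\cite{Whi} derives the enumeration from the Cohn--Lempel equality~\cite{CL} and Bouchet's unimodularity theorem.

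In this paper we replace all three stages by one computation. A spanning quasi-tree arranges the darts in a single cycle, so a combination of darts with coefficient sum zero can be rewritten in terms of differences of consecutive darts. Lemma~\ref{lem:key} records what this rewriting does. If we then identify the two darts of each edge, we see the cokernel of $A+I$ on one side and the Laplacian group on the other. If instead we identify darts along the boundary of a second spanning subgraph, we see the cokernel of a principal submatrix of $A$ on one side and a free Abelian group on the other. These two observations prove the theorem, and they use only the three facts about matrices listed in Subsection~\ref{ss:mat}.

The results proved here are known, and our contribution is the argument. Its closest antecedent is the proof of~\cite[Theorem~7.3]{MMN}, from which we take both the formula for the isomorphism and the idea of telescoping around a cycle of darts. Remark~\ref{rem:credit} gives further details.

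\medskip

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:results} contains the definitions and the statement of the theorem. The proof occupies Sections~\ref{sec:well} and~\ref{sec:order}. In Section~\ref{sec:plane} we recover the classical group for plane maps, and we end with an example.

\section{Preliminaries}\label{sec:prelim}

\subsection{Combinatorial maps}

A \emph{map} $\bG=[\sigma,\alpha,\phi]$ is a triple of permutations of a finite set $D$ of \emph{darts}, where $\alpha$ is an involution without fixed points and $\phi=(\alpha\sigma)^{-1}$. Permutations are composed from right to left. The cycles of $\sigma$, $\alpha$ and $\phi$ are the \emph{vertices}, \emph{edges} and \emph{faces}, respectively. The map is \emph{connected} if $\sigma$ and $\alpha$ together act transitively on $D$. We write $E$ for the set of edges, $\overline{x}$ for the edge containing a dart $x$, and $c(\pi)$ for the number of cycles of a permutation $\pi$.

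\begin{convention}
Our maps are connected and have at least one edge. A \emph{directed map} $\vec\bG$ is obtained by naming the two darts of each edge $e$ as its head $e^+$ and its tail $e^-$.
\end{convention}

Nothing is lost by this. The edgeless map has trivial groups and one spanning quasi-tree, and the critical group of a disconnected map is by definition the direct sum of those of its components.

For $T\subseteq E$, let $\alpha^T$ exchange the two darts of every edge in $T$ and fix all other darts. Thus $\alpha^X\alpha^T=\alpha^{T\sd X}$, where $\sd$ denotes symmetric difference, and
\begin{equation}\label{eq:sameedge}
\overline{\alpha^T\sigma x}=\overline{\sigma x}\qquad\text{for every dart $x$.}
\end{equation}

Deleting the darts of the edges outside $T$ from the cycles of $\sigma$ and $\alpha$ gives permutations $\sigma'$ and $\alpha'$, which define the submap on $T$. We identify this submap with its edge set. A non-empty set $T$ is a \emph{spanning quasi-tree} if the submap meets every vertex and has exactly one face. The empty set is a spanning quasi-tree if $\bG$ has exactly one vertex. The next lemma is the usual rule for tracing boundaries, and we include its proof for completeness.

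\begin{lemma}\label{lem:trace}
A set $T\subseteq E$ is a spanning quasi-tree if and only if $c(\alpha^T\sigma)=1$. Every spanning tree is a spanning quasi-tree.
\end{lemma}

\begin{proof}
The first statement is clear for $T=\emptyset$, so let $T\neq\emptyset$. Starting from a dart of $T$, the permutation $\alpha^T\sigma$ follows $\sigma$ until it next meets a dart of $T$, and there it applies $\alpha$. Its first-return map on the darts of $T$ is therefore $\alpha'\sigma'$. Hence its cycles meeting $T$ correspond to the faces of the submap, and its other cycles are the vertices missed by $T$. This gives the first statement.

For the second, add the edges of a spanning tree one at a time, starting from $\sigma$. Each new edge joins two components of the current forest, and its transposition merges the two corresponding cycles. One cycle remains at the end.
\end{proof}

\subsection{Matrices}\label{ss:mat}

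For a finite set $S$, let $\ints^S$ be the free Abelian group with basis $S$, and let $\ints^S_0$ be the subgroup of elements whose coefficients sum to zero. If $M$ is an integer matrix with rows and columns indexed by $S$, then $M_i\in\ints^S$ is its row $i$, and $\langle M\rangle$ is the subgroup generated by its rows. The \emph{cokernel} of $M$ is $\ints^S/\langle M\rangle$. We write $M[X]$ for the principal submatrix on $X\subseteq S$, with $\det M[\emptyset]=1$. We use three standard facts.
\begin{itemize}
\item[(M1)] The cokernel of $M$ is infinite if $\det M=0$, and otherwise has order $|\det M|$.
\item[(M2)] A real skew-symmetric matrix has non-negative determinant.
\item[(M3)] For any square matrix $M$ indexed by $S$, we have $\det(M+I)=\sum_{X\subseteq S}\det M[X]$.
\end{itemize}

\section{The critical group of a map, and a statement of the results}\label{sec:results}

We begin with the two matrices of~\cite{MMN}.

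\begin{definition}\label{def:A}
Let $T$ be a spanning quasi-tree of a directed map $\vec\bG$. The matrix $A=A(\vec\bG,T)$ has rows and columns indexed by $E$ and has zero diagonal. For $e\ne f$, the entry $A_{e,f}$ is determined by the cyclic order of the darts of $e$ and $f$ in the cycle $\alpha^T\sigma$. It is $1$ for the order $(e^+f^+e^-f^-)$, it is $-1$ for the order $(e^+f^-e^-f^+)$, and it is $0$ for every other order.
\end{definition}

Exchanging $e$ and $f$ exchanges the two displayed orders, so $A$ is skew-symmetric. The \emph{critical group} $K(\bG)$ is defined to be $\ints^E/\langle A+I\rangle$.

\begin{definition}\label{def:Delta}
The \emph{directed medial graph} of $\bG$ has vertex set $E$ and an arc from $\overline{x}$ to $\overline{\sigma x}$ for each dart $x$. Its Laplacian $\Delta$ has rows
\[
\Delta_e=2e-\overline{\sigma e^+}-\overline{\sigma e^-}\qquad(e\in E).
\]
We set $K_\Delta(\bG):=\ints^E_0/\langle\Delta\rangle$.
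\end{definition}

The matrix $\Delta$ involves neither a quasi-tree nor the directions of the edges. Let $\Delta^q$ be obtained from it by deleting the row and column of an edge $q$. The rows of $\Delta$ add up to zero, so row $q$ is not needed to generate $\langle\Delta\rangle$. Forgetting coordinate $q$ therefore identifies $K_\Delta(\bG)$ with the cokernel of $\Delta^q$.

The following theorem comprises Theorems~3.4, 6.3, 6.4 and~7.3 of~\cite{MMN}.

\begin{theorem}\label{thm:main}
Let $\bG$ be a connected map, let $\vec\bG$ be obtained by directing its edges in any way, and let $T$ be any spanning quasi-tree. Put $A=A(\vec\bG,T)$.
\begin{enumerate}
\item\label{it:iso} The assignment $e\mapsto\overline{\sigma e^+}-e$ induces an isomorphism $\ints^E/\langle A+I\rangle\to K_\Delta(\bG)$.
\item\label{it:well} Up to isomorphism, the cokernel of $A+I$ depends neither on $T$ nor on the directions. Once the directions are fixed, the subgroup $\langle A+I\rangle$ itself does not depend on $T$.
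\item\label{it:order} The order of the cokernel is $\det(A+I)$, and this is the number of spanning quasi-trees of $\bG$.
\end{enumerate}
\end{theorem}

Several other results of~\cite{MMN} follow with little extra work.
\begin{itemize}
\item Partial duality and reversal of the orientation preserve the group. (See Corollary~\ref{cor:dual}.)
\item The matrix $A$ is principally unimodular. (See Corollary~\ref{cor:PU}.)
\item The Weighted Matrix--Quasi-tree Theorem holds. (See Remark~\ref{rem:weights}.)
\item For a plane map the group is the classical critical group. (See Theorem~\ref{thm:plane}.)
\end{itemize}

\begin{remark}\label{rem:credit}
The isomorphism in part~\eqref{it:iso} is the one constructed for one-vertex maps in~\cite[Theorem~7.3]{MMN}. What we add is that its kernel can be found directly, for every map and every $T$. As a result, independence of $T$ is deduced from the isomorphism instead of being needed to prove it. The second sentence of part~\eqref{it:well} is contained in~\cite{BDK}. Comparing two presentations through a common quotient is modelled on the classical case~\cite{BHN,Biggs}.

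Proposition~\ref{prop:minor} below is an integral form of the Cohn--Lempel equality~\cite{CL}, which gives the nullity modulo~$2$. It contains Mohar's rank formula~\cite{Moh} and Bouchet's unimodularity theorem~\cite{Bou87} for these matrices. Traldi~\cite{Tra} surveys and extends such formulas over the reals. The determinant in part~\eqref{it:order} appears, as a count of Euler tours, in the work of Macris and Pul\'e~\cite{MP} and Lauri~\cite{Lau}. None of these results is assumed in what follows.
\end{remark}

\section{The Laplacian, and why the group is well-defined}\label{sec:well}

In this section and the next we fix $\vec\bG$ and $T$, and write $A=A(\vec\bG,T)$ and $\tau=\alpha^T\sigma$. By Lemma~\ref{lem:trace}, $\tau$ is a single cycle on $D$. Let $R$ be the subgroup of $\ints^D_0$ generated by the elements
\[
r_e:=\tau e^++\tau e^--e^+-e^-\qquad(e\in E).
\]

\begin{lemma}\label{lem:key}
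There is a surjective homomorphism $\psi:\ints^D_0\to\ints^E$ with kernel $R$ such that, for every edge $e$,
\[
\psi(\tau e^{\pm}-e^{\pm})=\pm e\qquad\text{and}\qquad\psi(e^--e^+)=(A+I)_e .
\]
\end{lemma}

\begin{proof}
Define homomorphisms
\[
\partial:\ints^D\to\ints^D_0,\quad x\mapsto\tau x-x,
\qquad\text{and}\qquad
s:\ints^D\to\ints^E,\quad e^\pm\mapsto\pm e .
\]
As $\tau$ is a single cycle, $\partial$ is onto and its kernel is generated by $\sum_{x\in D}x$. The homomorphism $s$ is also onto, and its kernel is generated by the elements $e^++e^-$. Hence $\ker\partial\subseteq\ker s$, and so $s=\psi\partial$ for a surjection $\psi$ whose kernel is $\partial(\ker s)=R$. The first formula is the equation $\psi\partial e^\pm=se^\pm$.

For the second, let $w$ be the sum of the darts $e^+,\tau e^+,\tau^2e^+,\ldots$, stopping just before $e^-$. By telescoping, $\partial w=e^--e^+$, so $\psi(e^--e^+)=sw$. The coefficient of $f$ in $sw$ is $1$ if $w$ contains $f^+$ but not $f^-$, is $-1$ if $w$ contains $f^-$ but not $f^+$, and is $0$ otherwise. It therefore equals $1$ when $f=e$, and equals $A_{e,f}$ when $f\neq e$.
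\end{proof}

Our first quotient identifies the two darts of each edge.

\begin{proof}[Proof of Theorem~\ref{thm:main}, parts \eqref{it:iso} and \eqref{it:well}]
Let $\eps:\ints^D_0\to\ints^E_0$ be the surjection induced by $x\mapsto\overline{x}$. Its kernel $P$ is generated by the elements $e^--e^+$, so Lemma~\ref{lem:key} gives $\psi(P)=\langle A+I\rangle$. By~\eqref{eq:sameedge} we have $\eps(r_e)=-\Delta_e$, so $\eps(R)=\langle\Delta\rangle$. Thus $\psi$ and $\eps$ induce isomorphisms
\[
\ints^E/\langle A+I\rangle\;\xleftarrow{\ \psi\ }\;\ints^D_0/(R+P)\;\xrightarrow{\ \eps\ }\;\ints^E_0/\langle\Delta\rangle .
\]
The class of $\tau e^+-e^+$ goes to that of $e$ on the left and to that of $\overline{\sigma e^+}-e$ on the right. This proves part~\eqref{it:iso}.

Part~\eqref{it:well} follows. The group $K_\Delta(\bG)$ involves no choices, and $\langle A+I\rangle$ is the kernel of the homomorphism $\ints^E\to K_\Delta(\bG)$ given by $e\mapsto\overline{\sigma e^+}-e$, whose definition does not involve $T$.
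\end{proof}

The \emph{partial dual}~\cite{Chm} of $\bG$ with respect to $Y\subseteq E$ is the map obtained by replacing $\sigma$ with $\alpha^Y\sigma$ and keeping $\alpha$. The case $Y=E$ gives the geometric dual. Replacing $\sigma$ with $\sigma^{-1}$ reverses the orientation.

\begin{corollary}\label{cor:dual}
Taking a partial dual or reversing the orientation does not change the isomorphism class of $K(\bG)$.
\end{corollary}

\begin{proof}
By~\eqref{eq:sameedge}, a partial dual has the same directed medial graph as $\bG$. In particular, it is connected and has the same Laplacian. Reversing the orientation transposes $\Delta^q$, and this preserves its Smith Normal Form.
\end{proof}

\begin{remark}
In the chip-firing game of~\cite[Section~8]{MMN}, firing an edge $e$ subtracts $\Delta_e$ from the state. This is the ordinary game on the directed medial graph, which is Eulerian, so the general theory~\cite{HLMPPW} identifies its group of critical states with $K_\Delta(\bG)$. The only step specific to maps is then Theorem~\ref{thm:main}\eqref{it:iso}.
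\end{remark}

\section{Counting quasi-trees and the order of the group}\label{sec:order}

Our second quotient identifies darts along the cycles of a permutation.

\begin{proposition}\label{prop:minor}
For every $X\subseteq E$, the cokernel of $A[X]$ is free Abelian of rank $c(\alpha^{T\sd X}\sigma)-1$.
\end{proposition}

\begin{proof}
Let $N$ be the subgroup of $\ints^D_0$ generated by the elements $\tau x-\alpha^Xx$ for $x\in D$. We compute $\ints^D_0/N$ in two ways.

Substituting $\alpha^Xx$ for $x$, we see that factoring out $N$ identifies each dart $x$ with $\tau\alpha^Xx$. So $\ints^D/N$ is free on the cycles of $\tau\alpha^X$, and its subgroup $\ints^D_0/N$ is free of rank $c(\tau\alpha^X)-1$. The permutation $\tau\alpha^X$ is conjugate to $\alpha^X\tau=\alpha^{T\sd X}\sigma$, so this is the rank in the statement.

On the other hand, the generators for $x=e^+$ and $x=e^-$ add up to $r_e$. Hence $N$ is generated by $R$ together with the elements $\tau e^+-\alpha^Xe^+$. By Lemma~\ref{lem:key},
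\[
\psi(\tau e^+-\alpha^Xe^+)=
\begin{cases}
e&\text{if $e\notin X$,}\\
e-(A+I)_e=-A_e&\text{if $e\in X$.}
\end{cases}
\]
Therefore $\ints^D_0/N\cong\ints^E/\psi(N)\cong\ints^X/\langle A[X]\rangle$.
\end{proof}

\begin{corollary}\label{cor:PU}
The minor $\det A[X]$ is $1$ if $T\sd X$ is a spanning quasi-tree, and is $0$ otherwise.
\end{corollary}

\begin{proof}
By Lemma~\ref{lem:trace} and Proposition~\ref{prop:minor}, the cokernel of $A[X]$ is trivial in the first case and infinite in the second. Now apply (M1) and (M2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part \eqref{it:order}]
As $X$ runs through the subsets of $E$, so does $T\sd X$. By (M3) and Corollary~\ref{cor:PU}, $\det(A+I)$ is therefore the number of spanning quasi-trees. This number is positive, so by (M1) it is the order of the cokernel.
\end{proof}

\begin{remark}\label{rem:weights}
Let $Z$ be a diagonal matrix of indeterminates $z_e$. Applying (M3) to $AZ$ gives
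\[
\det(AZ+I)=\sum_{Q}\ \prod_{e\in T\sd Q}z_e ,
\]
where $Q$ runs through the spanning quasi-trees. Replace $z_e$ by $z_e^{-1}$ for each $e\in T$, and multiply by $\prod_{e\in T}z_e$. The right-hand side becomes $\sum_Q\prod_{e\in Q}z_e$, which gives the Weighted Matrix--Quasi-tree Theorem~\cite[Theorem~6.9]{MMN}.
\end{remark}

\section{Comparison with the classical critical group}\label{sec:plane}

Let $G$ be the underlying graph of $\bG$, with the same directions on its edges. Let $L\subseteq\ints^E$ be generated by the signed incidence vectors of the cycles and cocycles of $G$. The classical critical group is $K(G)=\ints^E/L$, and its order is the number of spanning trees of $G$~\cite{BHN,Biggs}.

\begin{theorem}\label{thm:plane}
If $\bG$ is plane, then $\langle A+I\rangle=L$, and so $K(\bG)\cong K(G)$.
\end{theorem}

\begin{proof}
Let $C$ be a cycle of $\sigma$ or of $\alpha\sigma$, and let $s$ be as in the proof of Lemma~\ref{lem:key}. The isomorphism of Theorem~\ref{thm:main}\eqref{it:iso} sends the class of $sx=\psi(\tau x-x)$ to that of $\overline{\sigma x}-\overline{x}$, for every dart $x$. By~\eqref{eq:sameedge}, these differences sum to zero around $C$. Hence $\sum_{x\in C}sx\in\langle A+I\rangle$.

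If $C$ is a vertex, then this sum is the signed cut around it. If $C$ is a cycle of $\alpha\sigma$, then it lists the darts by which the boundary walk of a face arrives at its successive vertices, so the sum is the signed boundary of that face. Every signed cocycle is a sum of vertex cuts, and in a plane map every signed cycle is an integer combination of face boundaries. Thus $L\subseteq\langle A+I\rangle$, and $K(\bG)$ is a quotient of $K(G)$. Every spanning tree is a spanning quasi-tree, so Theorem~\ref{thm:main}\eqref{it:order} gives $|K(\bG)|\geq|K(G)|$. The two subgroups are therefore equal.
\end{proof}

\section{An example}\label{sec:example}

We finish by following the argument through on the running example of~\cite{MMN}.

\begin{example}
Let $\sigma=(a^-b^+c^-b^-d^-)(a^+c^+d^+)$ and $T=\{c\}$, so that
\[
\tau=(a^-b^+c^+d^+a^+c^-b^-d^-).
\]
For $e=a$, the element $w$ in the proof of Lemma~\ref{lem:key} is $a^++c^-+b^-+d^-$, and so $(A+I)_a=a-b-c-d$. The full matrices are
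\[
A+I=\begin{pmatrix}1&-1&-1&-1\\1&1&0&1\\1&0&1&1\\1&-1&-1&1\end{pmatrix}
\qquad\text{and}\qquad
\Delta=\begin{pmatrix}2&-1&-1&0\\0&2&-1&-1\\0&-1&2&-1\\-2&0&0&2\end{pmatrix}.
\]
Giving $a,b,c,d$ the values $0,1,-1,3$ identifies $K_\Delta(\bG)$ with $\ints/6\ints$. The isomorphism of Theorem~\ref{thm:main} sends $a,b,c,d$ to $c-a$, $c-b$, $d-c$, $a-d$, which have the values $5,4,4,3$. As expected, each row of $A+I$ is sent to zero.

The minor $\det A[X]$ equals $1$ when $X$ is empty or is any pair other than $\{b,c\}$, and it vanishes otherwise. Taking symmetric differences with $T$ gives the six spanning quasi-trees $\{a\}$, $\{c\}$, $\{d\}$, $\{a,b,c\}$, $\{a,c,d\}$ and $\{b,c,d\}$.
\end{example}

\end{document}
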